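\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\m{\mathfrak m}
\newcommand\kk{\mathfrak k}
\newcommand\p{\mathfrak p}
\renewcommand\a{\mathfrak a}
\renewcommand\t{\mathfrak t}
\renewcommand\u{\mathfrak u}
\newcommand\X{\mathfrak X}
\newcommand\T{\mathcal T}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\quo{/\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}
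\title{Zero-energy rigidity of normal homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
A symmetric tensor field on a closed Riemannian manifold has zero
energy if its integrals over all closed geodesics vanish. We determine
the compact normal homogeneous spaces on which every such field, of any
degree, is a symmetrized covariant derivative. The answer involves the
weight lattice, the root system and the weight cone of the complexified
space. For these spaces, which include all full flag manifolds of simple
groups of rank at least two, we also prove infinitesimal rigidity of the
unmarked length spectrum.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $M$ be a closed Riemannian manifold. We regard a symmetric tensor
field of degree $m$ as a function on $T^*M$ that is a homogeneous
polynomial of degree $m$ on each fiber. Such a field has {\it zero
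energy} if its integral over every closed geodesic is zero. It is
{\it potential} if it is the derivative of a field of degree $m-1$ along
the geodesic flow, that is, a symmetrized covariant derivative. In
degree $0$ only the zero field is potential, and in degree $2$ the
potential fields are the Lie derivatives of the metric. Potential fields
have zero energy. We call $M$ {\it rigid} if the converse holds in all
degrees.

The problem of deciding which manifolds are rigid goes back to Funk's
observation that odd functions on the round sphere have zero energy. In
degree $2$ it is the linearization of the problem of recovering a metric
from the lengths of closed geodesics. Negatively curved manifolds are
rigid, \cite{GK},\cite{CS}. For compact homogeneous spaces the problem
has been studied in the symmetric case. Functions are treated in
\cite{He},\cite{KTV},\cite{Il}. Degrees $1$ and $2$ are the subject of
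Michel's work \cite{Mi} and of the book \cite{GG} by Gasqui and
Goldschmidt, which deals with projective spaces, quadrics and
Grassmannians. Rigidity in all degrees was proved for real projective
spaces by Bailey and Eastwood, \cite{BE}, and for complex ones by
Eastwood and Goldschmidt, \cite{EG}. We know no earlier result in degree
$\geqslant 2$ for a simply connected compact homogeneous space that is
not symmetric.

In this paper we solve the problem for all compact normal homogeneous
spaces $M=K/K_0$. Theorem \ref{Thm:main} says that rigidity is
equivalent to three conditions on standard invariants of the
complexification $G/H$ of $M$. Roughly, the Weyl group of $G/H$ must be
as large as possible, its roots must be primitive in the weight lattice,
and the weight cone must be wide enough. Under these conditions every
deformation of the metric preserving the set of lengths of closed
geodesics is trivial to first order (Theorem \ref{Thm:length}). For
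instance, the following spaces are rigid: full flag manifolds of simple
groups of rank $\geqslant 2$, the Aloff--Wallach spaces, and
$\SU(n)/K_0$ for $n\geqslant 3$ and any closed subgroup
$K_0\subset\SO(n)$. When $M$ is not rigid, we do not determine the
least degree in which rigidity fails.

The proof is based on the theory of Hamiltonian actions developed by
Knop, \cite{K1}--\cite{K4}, and Losev, \cite{L1},\cite{L2}. We show that
all obstructions to being potential live over hyperplanes in the Cartan
space of $G/H$. Closed geodesics remove the obstruction over a
hyperplane, other than a wall, that cuts the weight cone. Over the
mirror of a reflection the obstruction vanishes exactly when the
corresponding root is primitive. To pass from the criterion to examples
we use Losev's computation of root lattices, \cite{L4}.

The paper is organized as follows. Section \ref{S:notation} fixes
notation. Section \ref{S:known} collects the facts on cotangent bundles
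that we need. In Section \ref{S:equation} we study the geodesic vector
field as an operator on polynomial functions. The main theorems are
stated and proved in Section \ref{S:main}, and Section \ref{S:examples}
contains examples.

\section{Notation and conventions}\label{S:notation}
Varieties are complex, and tensor fields are smooth and complex valued.
Lie algebras are denoted by small German letters.

{\bf The homogeneous space.} $K$ is a compact connected Lie group, $K_0$
is a closed subgroup, not necessarily connected, and $M=K/K_0$. We
assume that $\dim M\geqslant 2$. The metric on $M$ is {\it normal}: it
is induced by an invariant inner product on $\kk$. Let $G,H$ be the
complexifications of $K,K_0$ and $X=G/H$. The negative of the inner
product extends to a bilinear form $(\cdot,\cdot)$ on $\g$, positive on
$i\kk$. We use it to identify $\g$ with $\g^*$. Fix a Borel subgroup
$B=TU$ of $G$ such that $T$ is the complexification of a maximal torus
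of $K$.

{\bf The cotangent bundle.} Put $\m=\h^\perp$ and $\T=T^*X=G*_H\m$. The
moment map is $\mu([g,x])=\Ad(g)x$. We identify $T^*M$ with the real
form $\T_\R=K*_{K_0}(\m\cap i\kk)$ of $\T$, so that the geodesic flow is
$p\mapsto\exp(i\tau\mu(p))p$. Let $D$ be the derivative along the flow
$p\mapsto \exp(\tau\mu(p))p$. The $K$-finite tensor fields are the
homogeneous elements of $\C[\T]$. Projecting to isotypic components, we
see that such a field is potential iff it lies in $D\C[\T]$.

{\bf Invariants of $X$.} We use the following notation.

\medskip
\begin{tabular}{p{2.2cm}p{12.3cm}}
$\X$ & the weight lattice: the group generated by the highest weights of
$\C[X]$.\\
$\a,\ \a_\R$ & the complex and the real span of $\X$ in $\t$;
$r=\dim\a$.\\
$C$ & the weight cone: the convex cone in $\a_\R$ generated by the
highest weights of $\C[X]$.\\
$L$ & the centralizer of $\a$ in $G$; $2d=\dim G/L$.\\
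$\a^\circ$ & the set of points of $\a$ with centralizer $L$.\\
$A$ & the quotient torus of $L$ with character lattice $\X$. Its Lie
algebra is identified with $\a$.\\
$W$ & the Weyl group of $X$. It is a subgroup of $N_G(L)/L$ acting on
$\a_\R$ as a reflection group and preserving $\X$, \cite{K1}.\\
$\Lambda$ & the root lattice of $X$, a sublattice of $\X$, \cite{K4}.\\
$\Delta$ & the root system of $X$: the primitive vectors of $\Lambda$
whose reflections lie in $W$. It generates $\Lambda$, \cite{K4}.\\
$c$ & the codimension of a general $B$-orbit in $X$. By the local
structure theorem, $\dim X=c+r+d$.
\end{tabular}
\medskip

The Weyl group, the root system and the root lattice of $\g$ itself are
denoted by $W(\g),\Delta(\g),\Lambda(\g)$.

{\bf Hyperplanes.} A linear hyperplane $\Gamma\subset\a$ is a {\it wall}
if it does not meet $\a^\circ$, and a {\it mirror} if it is fixed
pointwise by a reflection from $W$. It is {\it resonant} if
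$\Gamma=\gamma^\perp$ for some $\gamma\in\X$. We always take $\gamma$
primitive in $\X$. Every mirror is a resonant wall.

For a variety $V$ over $\a$ we write $V_y,V_\Gamma,V^\circ$ for the
preimages of a point $y$, of $\Gamma$ and of $\a^\circ$. If $t$ is a
linear equation of $\Gamma$, then the subscript $(t)$ denotes
localization at the prime ideal $(t)$ of $\C[\a]$.

\section{Known results and constructions}\label{S:known}
\subsection{Introduction}
In Subsection \ref{SS:cot} we quote the structure theorem for $\T$. In
Subsection \ref{SS:cover} we pass to a cover of $\T$ on which $D$ is
generically diagonal. Subsection \ref{SS:real} describes the real points
of this cover.

\subsection{The invariant moment map}\label{SS:cot}
\begin{Thm}[Knop, Losev]\label{Thm:known}
The closure of $\mu(\T)$ is $\overline{G\a}$. There is a $G$-invariant
morphism $\psi:\T\to\a/W$, compatible with dilations, such that the
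semisimple part of $\mu(p)$ is conjugate to the points of $\a$ over
$\psi(p)$. It has the following properties.
\begin{enumerate}
\item $\Sigma=\{p\in\T\mid\mu(p)\in\a^\circ,\ \psi(p)=W\mu(p)\}$ is
smooth and is a connected component of $\mu^{-1}(\a^\circ)$. The group
$L$ acts on $\Sigma$ through an effective action of $A$. If $N$ is the
preimage of $W$ in $N_G(L)$, then
$G*_N\Sigma\cong\psi^{-1}(\a^\circ/W)$.
\item If $f\in\C[X]$ is $B$-semiinvariant, $p=d_x\log f$ and
$\mu(p)\in\a^\circ$, then $p\in\Sigma$.
\item The morphism $\psi$ is flat and is smooth outside a subset of
codimension $\geqslant2$. All schematic fibers of $\T\quo G\to\a/W$ are
normal and irreducible.
\item $\Lambda$ is the annihilator in $\X$ of the group of those
$a\in A^W$ whose action on $\Sigma$ extends to a $G$-automorphism
of $\T$.
\end{enumerate}
\end{Thm}
For $\psi$ and (1) see \cite{K1},\cite{K2} and \cite{L1}, Section 4.
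Assertion (2) expresses the choice of $\Sigma$ in \cite{K2} by means of
the conormal bundle to general $U$-orbits. The first part of (3) is
proved in \cite{K1} and \cite{K3}, Corollary 7.6. It says that $\T$ is
untwisted in the sense of \cite{L2}, and the second part is the main
result of \cite{L2} on untwisted conical varieties. For (4) see
\cite{K4} and \cite{L1}, Theorem 7.8.

All orbits in $\mu(\T)$ have dimension $\leqslant 2d$. A point $p$ is
called {\it regular} if $\dim G\mu(p)=2d$.

\subsection{The Weyl cover}\label{SS:cover}
Put $Y=\T\times_{\a/W}\a$ and let $\lambda:Y\to\a$ be the projection.
The scheme $Y$ is finite and flat over $\T$, hence Cohen--Macaulay. The
morphism $\lambda$ is flat and smooth in codimension $1$, and
$Y^\circ=G*_L\Sigma$. So $Y$ is a normal irreducible variety and all
divisors $Y_\Gamma$ are reduced. We keep the notation $\mu$ and the term
``regular'' for $Y$.

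The Poisson bracket extends to $\C(Y)$, and $D$ extends to a
$\C[\a]$-linear derivation of $\C[Y]$. The torus $A$ acts on $Y^\circ$
by $a[g,p]=[g,ap]$ with moment map $\lambda$. We say that $f\in\C(Y)$ is
an {\it eigenfunction of weight} $\nu\in\X$ if $f(ap)=\nu(a)f(p)$. Then
$wf$ has weight $w\nu$ for $w\in W$. With a suitable sign of the
bracket,
\begin{equation}\label{eq:eigen}
Df=(\nu,\lambda)f,\qquad \{(\xi,\lambda),f\}=(\xi,\nu)f,\quad \xi\in\a.
\end{equation}
Every $f\in\C[Y^\circ]$ is a finite sum of eigenfunctions
$f_\nu\in\C[Y^\circ]$.

\begin{Lem}\label{Lem:etale}
Let $\Gamma=\{t=0\}$ be a linear hyperplane. If $\Gamma$ is not a
mirror, then $\C[Y]_{(t)}$ is closed under the bracket and is spanned by
eigenfunctions. If $\Gamma$ is the mirror of $s$, then the algebra of
$s$-invariants in $\C[Y]_{(t)}$ is closed under the bracket.
\end{Lem}
\begin{proof}
The morphism $\a\to\a/W$ in the first case, and
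$\a/\langle s\rangle\to\a/W$ in the second, is \'etale at the generic
point of $\Gamma$. Brackets lift along \'etale morphisms. In the first
case the derivations $\{(\xi,\lambda),\cdot\}$ therefore preserve
$\C[Y]_{(t)}$, and they separate the weights.
\end{proof}

\subsection{Real points}\label{SS:real}
Let $Y_\R$ be the preimage of $\T_\R$ in $Y^\circ$. It is a totally real
submanifold of maximal dimension, so its nonempty open subsets are
Zariski dense in $Y$. The geodesic flow lifts to the flow
$p\mapsto\exp(i\tau\lambda(p))p$ on $Y_\R$, the exponential being taken
in $A$.

We use the convexity theorem, \cite{Sj}. It says that the proper map
sending $p\in\T_\R$ to the dominant conjugate of $\mu(p)$ has connected
fibers and image $C$.

\begin{Lem}\label{Lem:real}
\begin{enumerate}
\item The regular points of $\T_\R$ are the images of points of $Y_\R$.
\item The images under $\lambda$ of the connected components of $Y_\R$
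are the sets $wC\cap\a^\circ$, $w\in W$.
\item The $G$-orbits of points of $Y_\R$ are closed in $Y$.
\item Every $\nu\in\X$ is the weight of a nonzero element of $\C[Y]$,
and $\C(Y)^A$ is the fraction field of $\C[Y^\circ]^A$.
\end{enumerate}
\end{Lem}
\begin{proof}
Assertion (1) holds because $\mu(\T_\R)$ consists of semisimple
elements.

By the convexity theorem,
$\Sigma_\R=\T_\R\cap\mu^{-1}(C\cap\a^\circ)$ is connected and
$K\Sigma_\R$ is the set of regular points of $\T_\R$. Take a
$B$-semiinvariant $f\in\C[X]$ whose weight $\nu$ lies in $\a^\circ$, and
a point $x\in M$ where $|f|$ attains its maximum on $M$. The covector
$p=d_x\log f$ is imaginary on $T_xM$, so $p\in\T_\R$. Further,
$\mu(p)\in(\pm\nu+\u)\cap i\kk$, whence $\mu(p)=\pm\nu$. By Theorem
\ref{Thm:known}(2), $p\in\Sigma$. As $\Sigma$ is stable under complex
dilations, it meets $\Sigma_\R$, and so contains it. Thus the $W$-cover
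$Y_\R\to K\Sigma_\R$ has a section that $\lambda$ maps onto
$C\cap\a^\circ$. This gives (2).

The $H$-orbit of a point of $\m\cap i\kk$ is closed by the Kempf--Ness
theorem, which gives (3). So general $G$-orbits in $Y$, and hence
general $A$-orbits in $\Sigma$, are closed. This implies (4).
\end{proof}

\section{The cohomological equation}\label{S:equation}
\subsection{Introduction}
Here we study the equation $Du=f$ in $\C[Y]$. In Subsection
\ref{SS:free} we show that it is enough to solve it at the primes of
height one of $\C[\a]$. The description of $\ker D$ obtained on the way
is not claimed as new: compare Knop's results on commutants in
\cite{K3} and, for symmetric spaces, \cite{Kil}. In Subsection
\ref{SS:mirror} we compute the obstruction at a mirror. Proposition
\ref{Prop:mirror} is close to the description of roots by a group scheme
in \cite{K4} and to the analysis of doubled roots in \cite{L4},
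Subsection 4.4.

\subsection{Reduction to codimension one}\label{SS:free}
\begin{Lem}\label{Lem:regular}
Regular points are dense in every fiber $Y_y$.
\end{Lem}
\begin{proof}
The set $\mu^{-1}(\u)\subset\T$ is the union of the conormal bundles to
the $B$-orbits. By Vinberg's theorem, \cite{Vi}, every family of
$B$-orbits in $X$ depends on at most $c$ parameters. So
$\dim\mu^{-1}(\u)\leqslant\dim X+c$. For a nilpotent orbit $O$ we have
$\dim O\cap\u=\frac12\dim O$, \cite{Spa}, and all fibers of $\mu$ over
$O$ are isomorphic. Hence
\begin{equation}\label{eq:dim}
\dim\mu^{-1}(O)\leqslant\dim X+c+\tfrac12\dim O,
\end{equation}
that is, $\dim\m\cap O\leqslant c+\frac12\dim O$. The same bound holds
for an arbitrary orbit $O$. Indeed, the asymptotic cone of $\m\cap O$
lies in a finite union of nilpotent orbits of dimension
$\leqslant\dim O$.

The fiber $Y_y$ is a fiber of $\psi$. It has pure dimension
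$2\dim X-r=\dim X+c+d$, and $\mu(Y_y)$ consists of finitely many orbits.
Now apply (\ref{eq:dim}).
\end{proof}

Choose a parabolic subgroup $P$ with Levi subgroup $L$ and let $\p_u$ be
the nilradical of $\p$. Put $E=G*_P(\a+\p_u)$ and $S=\Spec\C[E]$. The
natural morphism $E\to\g\times\a$ is proper. So $S$ is finite over
$\g\times\a$, and $S^\circ=G/L\times\a^\circ$.

\begin{Lem}\label{Lem:S}
The morphism $S\to\a$ is flat. Every fiber is normal and irreducible and
contains a $G$-orbit of dimension $2d$ whose complement has codimension
$\geqslant2$.
\end{Lem}
\begin{proof}
By the Grauert--Riemenschneider theorem,
$H^j(T^*(G/P),\mathcal O)=0$ for $j>0$. Filtering by degree, we get the
same vanishing for the preimage in $E$ of any affine subspace of $\a$.
Cutting by affine hyperplanes one at a time, we obtain flatness and the
equality $\C[S_y]=\C[E_y]$. The latter ring is a normal domain. It is
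finite over the closure $G(y+\p_u)$ of an induced orbit of dimension
$2d$, \cite{Bo}. This closure consists of finitely many orbits, all of
even dimension.
\end{proof}

Put $Q=Y\quo G$ and $Z=S\times_\a Q$. By Theorem \ref{Thm:known}(3) and
Lemma \ref{Lem:S}, both $Q$ and $Z$ are flat over $\a$ with normal
irreducible fibers. Hence $Q,Z,Q_\Gamma,Z_\Gamma$ are normal and
irreducible. Since $Y$ is normal and $S$ is finite over $\g\times\a$,
the map $Y^\circ\to S^\circ$, $[g,p]\mapsto(gL,\mu(p))$, extends to $Y$.
We get a $G$-morphism $Y\to Z$, compatible with dilations, such that
$\C[Z^\circ]=\C[Y^\circ]^A$.

\begin{Prop}\label{Prop:free}
\begin{enumerate}
\item For every $y\in\a$ some component of $Y_y$ dominates $Z_y$.
\item For every linear hyperplane $\Gamma$, each component of $Y_\Gamma$
dominates $Z_\Gamma$ and contains all closed $G$-orbits of $Y_\Gamma$.
\item The kernel of $D$ in $\C[Y]$ is $\C[Z]$, and $D\C[Y]$ is a free
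$\C[\a]$-module.
\end{enumerate}
\end{Prop}
\begin{proof}
The orbit of a regular point over $q\in Q_y$ is mapped onto a dense
subset of $S_y\times\{q\}$. By Lemma \ref{Lem:regular}, a component of
$Y_y$ or of $Y_\Gamma$ that dominates $Q_y$ or $Q_\Gamma$ therefore
dominates $Z_y$ or $Z_\Gamma$. This proves (1).

A $G$-stable prime divisor in $\T$ has the form $G*_H\{h=0\}$ for an
$H$-semiinvariant polynomial $h$ on $\m$. Let $\bar h$ be its conjugate
with respect to $\m\cap i\kk$. Then $h\bar h$ is $K_0$-invariant, hence
$H$-invariant. So the images of $\{h=0\}$ and $\{\bar h=0\}$ in
$\m\quo H$ together form a hypersurface. They are complex conjugate, so
both have codimension one. As $Q$ is finite over $\m\quo H$, every
component of $Y_\Gamma$ is mapped onto a closed subset of codimension
one in $Q$, that is, onto $Q_\Gamma$. This proves (2).

The graded $\C[\a]$-modules $\C[Z]\subset\C[Y]$ are flat. By (1), the
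map $\C[Z_0]\to\C[Y_0]$ of fibers at $0$ is injective. So
$\operatorname{Tor}_1^{\C[\a]}(\C[Y]/\C[Z],\C)=0$, and the
nonnegatively graded module $\C[Y]/\C[Z]$ is free. By (\ref{eq:eigen}),
the kernel of $D$ in $\C[Y^\circ]$ is $\C[Z^\circ]$. Since
$\C[Y]/\C[Z]$ has no torsion, the kernel in $\C[Y]$ is $\C[Z]$. Thus
$D\C[Y]\cong\C[Y]/\C[Z]$.
\end{proof}

\begin{Lem}\label{Lem:poles}
If the restriction of $u\in\C[Y]$ to $Y_\Gamma$ comes from
$\C(Z_\Gamma)$, then $u\in\C[Z]_{(t)}+t\C[Y]_{(t)}$, where $t$ is the
equation of $\Gamma$.
\end{Lem}
\begin{proof}
Let $\mathcal H$ be the set of derivations $\{h,\cdot\}$ with
$h\in\C[\T]^G$. They commute with $G$ and annihilate $\mu^*\C[\g]$,
hence also $\C[S]$. So they act on $Y_y$, on its components and on
$Q_y\subset\T\quo G$.

{\it Step 1. An irreducible $\mathcal H$-stable subvariety
$V\subset Q_y$ has even dimension} (compare the stratification in
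\cite{L2}). Let $R$ be the stabilizer of a point of $\T$ with closed
orbit lying over a general point of $V$. Let $\Phi$ be the set of points
of $\T$ with closed orbit and stabilizer $R$. By Luna's slice theorem,
$\Phi$ is open in the symplectic variety $\T^R$ and is a principal
$N_G(R)/R$-bundle over a stratum of $\T\quo G$. The tangent space to the
fiber at $p$ is $I=\g^Rp$. The fields from $\mathcal H$ are tangent to
$\Phi$ and span the skew-orthogonal complement
$I^\angle=\ker d_p(\mu|_\Phi)$. Let $\widehat V$ be the preimage of $V$
in $\Phi$. The set $\mu(\widehat V)\subset\g^R$ lies in finitely many
$G$-orbits, hence, as $R$ is reductive, in finitely many
$Z_G(R)$-orbits. Therefore $T_p\widehat V=I+I^\angle$ for general $p$.
So $\dim V=\dim I^\angle/(I\cap I^\angle)$ is even.

{\it Step 2.} It is enough to show that $u$, as a function on
$Z_\Gamma$, has no polar divisor dominating $\Gamma$. Restricting to a
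general fiber, we need the equality $\mathcal N=\C[Z_y]$, where
$\mathcal N=\C[Y']\cap\C(Z_y)$ and $Y'$ is a component of $Y_y$
dominating $Z_y$.

An isotypic component of $\mathcal N$ is $\mathcal H$-stable and finite
over $\C[Q_y]$. So its elements have poles of bounded order along
finitely many prime divisors. These divisors are $G$-stable, so by Lemma
\ref{Lem:S} they have the form $S_y\times V$. A derivation transversal
to $V$ would increase the order of the pole. Hence $V$ is an
$\mathcal H$-stable divisor in $Q_y$. This contradicts step 1, applied
to $V$ and to $Q_y$. So there are no poles.
\end{proof}

\subsection{Mirrors and roots}\label{SS:mirror}
In this subsection $\Gamma=\gamma^\perp$ is a resonant hyperplane,
$t=(\gamma,\lambda)$ and $\Bbbk=\C(Z_\Gamma)$. Let
$\Bbbk_1,\ldots,\Bbbk_l$ be the function fields of the components of
$Y_\Gamma$. By Proposition \ref{Prop:free}(2), $\Bbbk$ is embedded
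diagonally into $\prod\Bbbk_i$. A bar denotes restriction to $Y_\Gamma$.

\begin{Prop}\label{Prop:mirror}
Let $\Gamma$ be a mirror and $n$ the dimension over $\Bbbk$ of the
algebra of $D$-constants in $\prod\Bbbk_i$. This algebra equals
$\Bbbk[\bar\varphi]$ for an eigenfunction $\varphi\in\C[Y]$ of weight
$\gamma$. Moreover, $n\in\{1,2\}$ and $n\gamma\in\Delta$.
\end{Prop}
\begin{proof}
Put $F=\C(Y)$ and $F_0=\C(Z)=F^A$. Let $v_i$ be the valuations of $F$
given by the components of $Y_\Gamma$. They satisfy $v_i(t)=1$ and have
the same restriction $v$ to $F_0$. The reflection $s$ in $\Gamma$
preserves each $v_i$ and acts trivially on $\Bbbk_i$.

{\it Step 1. For an eigenfunction $\chi\neq0$ the number $v_i(\chi)$
does not depend on $i$.} We have $2v_i(\chi)=v_i(\chi')$, where
$\chi'=\chi\cdot s\chi$. If the weight of $\chi$ is $\gamma$, then
$\chi'\in F_0$ and we are done. So, dividing by a power of $t$, we find
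$\varphi\in\C[Y]$ of weight $\gamma$ with $v_i(\varphi)=0$ for all $i$.
The function $\rho=\varphi/s\varphi$ has weight $2\gamma$, and
$\bar\rho=1$. The function $z=(\rho-\rho^{-1})/t$ is $s$-invariant, and
$v_i(z)\geqslant0$.

For arbitrary $\chi$ the weight of $\chi'$ is orthogonal to $\gamma$, so
$\{t,\chi'\}=0$. The bracket is $A$-invariant, so
$\{\rho,\chi'\}=\beta\rho\chi'$ with $\beta\in F_0$. By
(\ref{eq:eigen}),
$$\{z,t^{-2j}\chi'\}=\frac{\rho+\rho^{-1}}{t}
\Bigl(\beta+\frac{4j(\gamma,\gamma)}{t}\Bigr)\,t^{-2j}\chi',
\qquad j\in\Z.$$
Take $j=v_i(\chi)$. By Lemma \ref{Lem:etale}, $v_i$ is nonnegative on
the left hand side. Hence $v(\beta+4j(\gamma,\gamma)/t)\geqslant1$. This
inequality holds for at most one $j$.

{\it Step 2. The residue fields.} Complete $\gamma$ to a basis
$\gamma,\nu_1,\ldots,\nu_{r-1}$ of $\X$. By step 1, there are
eigenfunctions $\chi_j$ of weights $\nu_j$ that are units for all $v_i$.
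Put $\eta=(\rho-1)/t$. Then
$$D\bar\eta=2,\qquad D\bar\chi_j=(\nu_j,\lambda)\bar\chi_j,$$
and the functions $(\nu_j,\lambda)$ are linearly independent on
$\Gamma$. Decomposing a relation into generalized eigenvectors of $D$,
we see that $\bar\eta,\bar\chi_1,\ldots,\bar\chi_{r-1}$ are
algebraically independent over the field of $D$-constants of $\Bbbk_i$,
which contains $\Bbbk$. So all $v_i$ restrict to the same valuation $v'$
of $F'=F_0(\eta,\chi_1,\ldots,\chi_{r-1})$, namely, to the Gauss
extension of $v$.

The field $F'$ contains the eigenfunctions of weights
$2\gamma,\nu_1,\ldots,\nu_{r-1}$, so $F=F'(\varphi)$ has degree $2$ over
$F'$. The residue of $\varphi^2=\rho\cdot(\varphi\cdot s\varphi)$ is an
element $b\in\Bbbk^\times$. Hence
$\Bbbk_i=\Bbbk(\bar\varphi)(\bar\eta,\bar\chi_1,\ldots,\bar\chi_{r-1})$,
and the field of constants of $\Bbbk_i$ is $\Bbbk(\bar\varphi)$. If $b$
is not a square, then $v'$ has one extension to $F$, and $n=2$.
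Otherwise $v'$ has two extensions, distinguished by
$\bar\varphi=\pm\sqrt b$, and $n=l$ is the number of those that occur
among the $v_i$. This proves everything except the inclusion
$n\gamma\in\Delta$.

{\it Step 3. $(1-s)\X\subset\Z n\gamma$.} Clearly,
$(1-s)\X\subset\Z\gamma$. Suppose that $(1-s)\X$ contains an odd
multiple of $\gamma$. Then $\nu-s\nu=\gamma$ for some $\nu\in\X$. Take
$\chi$ of weight $\nu$ that is a unit for all $v_i$. The function
$\chi/s\chi$ has weight $\gamma$ and residue $1$. It differs from
$\varphi$ by a factor from $F_0$, so $\bar\varphi\in\Bbbk$ and $n=1$.

{\it Step 4. The root lattice.} Now let $s$ vary and write
$n_s,\gamma_s$. An element $a\in A^W$ acts on $Y^\circ$ commuting with
$W$. It extends to $\T$ iff it preserves $\C[Y]$, that is, iff it
preserves the localization of $\C[Y]$ at each wall. For a wall that is
not a mirror this is automatic by Lemma \ref{Lem:etale}. For a mirror it
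means that $a$ permutes the $v_i$. We have $\gamma_s(a)=\pm1$, since $s$
fixes $a$. So $a$ fixes $F_0$ and $\eta$, rescales the $\chi_j$, and
therefore preserves $v'$. It multiplies $\varphi$ by $\gamma_s(a)$. By
step 2, $a$ permutes the $v_i$ iff $\gamma_s(a)^{n_s}=1$.

By Theorem \ref{Thm:known}(4) and step 3, $\Lambda$ is generated by the
vectors $\pm n_s\gamma_s$. They form a $W$-stable set, which by step 3
is a reduced root system in its span. Roots are primitive in the lattice
they generate, so this set is $\Delta$.
\end{proof}

\begin{Cor}\label{Cor:torsion}
\begin{enumerate}
\item Suppose $\gamma\in\Delta$. If $f\in\C[Y]$ and
$tf\in D\C[Y]_{(t)}$, then $f\in D\C[Y]_{(t)}$.
\item Suppose $\gamma\notin\Delta$. Then there is $\varphi\in\C[Y]$ of
weight $\gamma$ with $\bar\varphi\notin\Bbbk$.
\end{enumerate}
\end{Cor}
\begin{proof}
In (1) we have $n=1$, and we may assume that $tf=Du$ with $u\in\C[Y]$.
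Then $\bar u$ is a $D$-constant, so $\bar u\in\Bbbk$. By Lemma
\ref{Lem:poles}, $u=u'+tu''$ with $Du'=0$ and $u''\in\C[Y]_{(t)}$. Thus
$f=Du''$.

If $\Gamma$ is a mirror, then (2) follows from Proposition
\ref{Prop:mirror}, as $n=2$. Otherwise take $\varphi\in\C[Y]$ of weight
$\gamma$ not divisible by $t$. By Lemma \ref{Lem:etale}, $\{t,\cdot\}$
induces a derivation of $\prod\Bbbk_i$. It annihilates $\Bbbk$ and
multiplies $\bar\varphi\neq0$ by $(\gamma,\gamma)\neq0$.
\end{proof}

\section{Rigidity of normal homogeneous spaces}\label{S:main}
\subsection{Introduction}
Recall that $M=K/K_0$ is a compact normal homogeneous space of dimension
$\geqslant2$. Our main results are the following two theorems.

\begin{Thm}\label{Thm:main}
Every symmetric tensor field of zero energy on $M$ is potential if and
only if the following three conditions hold.
\begin{itemize}
\item[(R1)] Every resonant wall is a mirror.
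\item[(R2)] Every root from $\Delta$ is primitive in the weight lattice
$\X$.
\item[(R3)] Every resonant hyperplane that is not a wall meets the
interior of $wC$ for some $w\in W$.
\end{itemize}
\end{Thm}

\begin{Thm}\label{Thm:length}
Suppose that {\rm (R1)--(R3)} hold. Let $g_\varepsilon$ be a smooth
family of Riemannian metrics on $M$, not necessarily invariant, where
$g_0$ is the normal metric. If the set of lengths of closed geodesics of
$g_\varepsilon$ does not depend on $\varepsilon$, then
$\frac{d}{d\varepsilon}\big|_{0}g_\varepsilon$ is the Lie derivative of
$g_0$ along a vector field.
\end{Thm}

Note that (R1) and (R2) together say that $\gamma\in\Delta$ for every
resonant wall $\gamma^\perp$. Algorithms computing $W$ and $\X$ are
given in \cite{L3},\cite{L4}. Subsections \ref{SS:suff} and \ref{SS:nec}
prove the two implications of Theorem \ref{Thm:main}, and Subsection
\ref{SS:length} proves Theorem \ref{Thm:length}.

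\subsection{Proof of Theorem \ref{Thm:main}: sufficiency}\label{SS:suff}
Let $\Gamma$ be either $\a$ or a resonant hyperplane that is not a wall.
Then $\Gamma\neq0$, for otherwise $L=G$, $r\leqslant1$ and
$\dim M\leqslant1$. The group $A_\Gamma=\exp(i(\Gamma\cap\a_\R))$ is a
compact subtorus of $A$. For a tensor field $f$ let $J_\Gamma f$ be the
function on $Y_\R$ obtained by averaging $f$ over $A_\Gamma$.

\begin{defi}
A tensor field $f$ has {\it zero averages} if, for all such $\Gamma$,
the function $J_\Gamma f$ vanishes at all points of $Y_\R\cap Y_\Gamma$
where $\lambda$ is a submersion.
\end{defi}

Call $y\in\a_\R$ {\it rational} if $(\X,y)\subset\Q$. The geodesics
lying over a nonzero rational point are closed. Call
$y\in\Gamma\cap\a_\R$ {\it generic} if every $\nu\in\X$ orthogonal to
$y$ is orthogonal to $\Gamma$. Both kinds of points are dense in
$\Gamma\cap\a_\R$. If rational points $y_j\in\Gamma$ tend to a generic
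one, then the circles $\exp(i\R y_j)$ become equidistributed in
$A_\Gamma$, as one checks on characters. Hence fields of zero energy
have zero averages, and sufficiency follows from the next proposition.

\begin{Prop}\label{Prop:suff}
Under {\rm (R1)--(R3)}, every tensor field with zero averages is
potential.
\end{Prop}
\begin{proof}
{\it Step 1.} The symmetrized covariant derivative has injective symbol.
So any field $f$ is the sum of a potential field and a smooth field $f'$
that is $L^2$-orthogonal to all potential fields. If $f$ has zero
averages, then so do $f'$ and its $K$-isotypic components. If these
components are potential, then $f'=0$. Thus we may assume that
$f\in\C[\T]$. It is enough to prove that $f\in D\C[Y]$, since we can
then average over $W$.

{\it Step 2.} Write $f=\sum f_\nu$ on $Y^\circ$. The function $J_\a f$
is the restriction of $f_0$, so $f_0=0$. By (\ref{eq:eigen}), the
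operator $\prod(D-(\nu,\lambda))$ annihilates $f$, the product being
taken over the weights with $f_\nu\neq0$. Hence
\begin{equation}\label{eq:tors}
f\cdot\prod(\nu,\lambda)\in D\C[Y].
\end{equation}
By Proposition \ref{Prop:free}(3), the module $D\C[Y]$ is free, so it is
the intersection of its localizations at the primes of height one. It
remains to show that $f\in D\C[Y]_{(t)}$ for each resonant hyperplane
$\Gamma=\gamma^\perp$, where $t=(\gamma,\lambda)$. If $\Gamma$ is a
wall, then $\gamma\in\Delta$ by (R1),(R2), and we apply (\ref{eq:tors})
and Corollary \ref{Cor:torsion}(1).

{\it Step 3.} Let $\Gamma$ not be a wall. By (R3) and Lemma
\ref{Lem:real}(2), $t$ takes both signs on some connected component of
$Y_\R$. The critical set of $\lambda$ has real codimension $\geqslant2$
in $Y_\R$ and does not disconnect this component. So $\lambda$ is a
submersion at some $p\in Y_\R\cap Y_\Gamma$. A small neighborhood
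$\Omega$ of $p$ in $Y_\R\cap Y_\Gamma$ is Zariski dense in the component
of $Y_\Gamma$ through $p$. By Lemma \ref{Lem:real}(3) and Proposition
\ref{Prop:free}(2), $\Omega$ lies in every component of $Y_\Gamma$.
Therefore $Y_\Gamma$ is irreducible.

The function $J_\Gamma f=\sum_{j\in\Z}f_{j\gamma}$ vanishes on $\Omega$,
hence on $Y_\Gamma\cap Y^\circ$. This divisor is reduced and $A$-stable,
so each $f_{j\gamma}$ is divisible by $t$ in $\C[Y^\circ]$. Thus
$u=\sum_{\nu\neq0}f_\nu/(\nu,\lambda)$ lies in
$\C[Y^\circ]_{(t)}=\C[Y]_{(t)}$, and $Du=f$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:main}: necessity}\label{SS:nec}
Suppose that one of the conditions fails. Then there is a resonant
hyperplane $\Gamma=\gamma^\perp$ with $\gamma\notin\Delta$ that either
is a wall or misses the interiors of all cones $wC$. Put
$t=(\gamma,\lambda)$ and take $\varphi$ from Corollary
\ref{Cor:torsion}(2), so that $D\varphi=t\varphi$. By Lemma
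\ref{Lem:regular}, there is $h\in\mu^*\C[\g]\subset\C[Z]$ that vanishes
at all nonregular points and does not vanish identically on $Z_\Gamma$.

We claim that $h\varphi\notin D\C[Y]$. Indeed, if $h\varphi=Du$, then
$h\varphi-tu\in\ker D=\C[Z]$. Restricting to $Y_\Gamma$, we get
$\bar\varphi\in\C(Z_\Gamma)$, contrary to the choice of $\varphi$.

Next, $\varphi$ has zero mean on every closed trajectory in $Y_\R$. If
$t\neq0$ on the trajectory, this follows from $D\varphi=t\varphi$.
Suppose $t(p)=0$ for some $p\in Y_\R$. Then $\Gamma$ is not a wall, so
by Lemma \ref{Lem:real}(2) the function $t$ does not change sign on
$Y_\R$ near $p$. Hence $d_pt=0$ and
$(\gamma,\gamma)\varphi(p)=\{t,\varphi\}(p)=0$.

Choose a basis $e_1,\ldots,e_{|W|}$ of $\C[\a]$ over $\C[\a]^W$ and
write $\varphi=\sum e_j\varphi_j$ with $\varphi_j\in\C[\T]$. A closed
geodesic consisting of regular points has $|W|$ closed lifts to $Y_\R$.
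They lie over the points $wy$ for some $y\in\a^\circ$, and the matrix
$(e_j(wy))$ is invertible. So each $\varphi_j$ has zero mean on this
geodesic. The function $h$ is constant on geodesics and vanishes on the
nonregular ones. Therefore each $h\varphi_j$ has zero mean on all closed
geodesics. The same holds for its homogeneous components, since the
speed of a geodesic is arbitrary. By the claim above, one of these
components is not potential.\qed

\subsection{Proof of Theorem \ref{Thm:length}}\label{SS:length}
Let $f$ be the derivative of $g_\varepsilon$ at $0$. By Proposition
\ref{Prop:suff}, it is enough to show that $f$ has zero averages. The
metric $g_0$ is real analytic, so its set of lengths is countable.

{\it Step 1.} Let $y\in\lambda(Y_\R)$ be nonzero and rational. Put
$\Phi_y=Y_\R\cap Y_y$ and let $\Phi'_y$ be the set of points of $\Phi_y$
where $\lambda$ is a submersion. The compact set $\Phi_y$ consists of
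closed geodesics with a common period $\ell$. Let $I_y:\Phi_y\to\R$ be
the mean of $f$ along them. We claim that $I_y$ cannot have a positive
maximum that is attained only in $\Phi'_y$.

The flow is $p\mapsto\exp(i\tau\lambda(p))p$, and $A$ acts locally
freely at the points of $\Phi'_y$. So the fixed space of the linearized
time $\ell$ map at $p\in\Phi'_y$ is $\ker d_p\lambda=T_p\Phi'_y$. Thus
$\Phi'_y$ is a nondegenerate critical manifold of the energy functional
on loops of period $\ell$. Suppose the claim is false, and take a
compact neighborhood $\Omega\subset\Phi'_y$ of the set of maximum
points. The Lyapunov--Schmidt reduction, \cite{We}, gives functions
$$\mathcal E_\varepsilon=\mathrm{const}+\tfrac12\varepsilon\ell I_y
+O(\varepsilon^2)$$
on $\Omega$, smooth in $\varepsilon$, whose interior critical values are
energies of closed $g_\varepsilon$-geodesics of period $\ell$. For small
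$\varepsilon>0$ the maximum of $\mathcal E_\varepsilon$ is attained in
the interior of $\Omega$. It is a nonconstant continuous function of
$\varepsilon$. This contradicts the countability of the set of lengths.
The same argument excludes a negative minimum.

{\it Step 2.} A point $p\in Y_\R$ is critical for $\lambda$ iff its
stabilizer $\mathfrak s\subset\a$ is nonzero. In this case
$(\mathfrak s,\lambda(p))=0$ by Euler's identity. Only finitely many
subspaces $\mathfrak s$ occur. Let $\Gamma$ be as in Subsection
\ref{SS:suff}. Remove from it the subspaces $\mathfrak s^\perp$ that do
not contain $\Gamma$, and denote the rest by $\Gamma'$.

Let $p\in\Phi'_y$, where $y\in\Gamma'$ is generic. Take rational
$y_j\in\Gamma'$ and $p_j\in\Phi'_{y_j}$ with $p_j\to p$. By
equidistribution, the maximum of $|I_{y_j}-J_\Gamma f|$ on $\Phi_{y_j}$
tends to $0$. So step 1 gives $J_\Gamma f(p)=0$, provided that
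$J_\Gamma f$ vanishes at all critical points over $\Gamma'$.

For $\Gamma=\a$ there are no such points. By continuity, $J_\a f=0$ on
the whole of $Y_\R$. If $\Gamma$ is a hyperplane, then a critical point
over $\Gamma'$ has stabilizer $\Gamma^\perp$, so $J_\Gamma f=J_\a f=0$
at this point. The points $p$ considered above are dense among the
noncritical points of $Y_\R\cap Y_\Gamma$. Hence $f$ has zero
averages.\qed

\section{Examples}\label{S:examples}
\subsection{Spaces of simple groups}
In this subsection $\kk$ is simple of rank $\geqslant2$. Suppose that
every adjoint orbit of $K$ meets $\kk_0^\perp$. Then $C$ is the whole
dominant chamber, $\a=\t$, and the walls are the root hyperplanes, all
of them resonant. Condition (R1) means that $W=W(\g)$, and it implies
(R3).

Losev's Theorem 5.1.2 in \cite{L4} lists the lattices $\Lambda$ for
$\a=\t$. We need two consequences of that list. First, if $\h$ is
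abelian, then $\Lambda=\Lambda(\g)$. Second, if $\g$ is simply laced,
then $\Lambda=\Lambda(\g)$ outside the following cases:
\begin{itemize}
\item[(a)] $\h$ is the fixed subalgebra of a Weyl involution, and
$\Lambda=2\Lambda(\g)$;
\item[(b)] $\g=\mathfrak{sl}_{2n+1}$ and $\h$ has the standard
subalgebra $\mathfrak{sl}_{n+1}$ or $\mathfrak{sp}_{2n}$ as an ideal.
Here the rank of $\Lambda$ is less than $2n$.
\end{itemize}
Recall also that a root of $\g$ is primitive in the weight lattice of
$\g$ unless it is a long root in type $C$.

\begin{Cor}\label{Cor:torus}
Suppose that $\kk_0$ is abelian. Then $M$ is rigid, except when
$K\cong\Sp(n)$ and $-1\notin K_0$, in which case it is not.
\end{Cor}
\begin{proof}
By Kostant's convexity theorem, every adjoint orbit meets $\kk_0^\perp$.
Suppose that some wall is not a mirror. Then the discriminant
$\delta\in\C[\g]^G$, restricted to $\m$, vanishes to second order along
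a divisor lying over this wall. By Lemma \ref{Lem:regular}, a general
point $x$ of this divisor is a regular element of $\g$. The centralizer
of its semisimple part has semisimple rank one, so the gradient of
$\delta$ at $x$ is a nonzero multiple of the nilpotent part $x_n\neq0$.
The gradient is orthogonal to $\m$, so $x_n\in\h$. This is impossible,
as $\h$ consists of semisimple elements.

Thus $W=W(\g)$ and $\Delta=\Delta(\g)$. Condition (R2) fails exactly
when $\g$ is of type $C$ and $\X\neq\Lambda(\g)$. The latter means that
the center of $K$ acts nontrivially on $M$.
\end{proof}

This covers full flag manifolds and the Aloff--Wallach spaces
$\SU(3)/S^1$, with the metrics induced by the Killing form.

\begin{Cor}\label{Cor:ADE}
Suppose that $\kk$ is simply laced and every adjoint orbit meets
$\kk_0^\perp$. Then $M$ is rigid iff the pair $(\g,\h)$ is not as in
{\rm (b)}. In particular, $\SU(n)/K_0$ is rigid for $n\geqslant3$ and
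every closed subgroup $K_0\subset\SO(n)$.
\end{Cor}
\begin{proof}
A root subsystem of $\Delta(\g)$ generating $\Lambda(\g)$ coincides with
$\Delta(\g)$. So if $\Lambda=\Lambda(\g)$, then $\Delta=\Delta(\g)$ and
(R1),(R2) hold. In case (a) we get $\Delta=2\Delta(\g)$ in the same way.
By the Cartan--Helgason theorem, $\X$ lies in twice the weight lattice
of $\g$, so (R1),(R2) hold again. In case (b) condition (R1) fails.

If $K_0\subset\SO(n)$, then $\kk_0^\perp$ contains the diagonal Cartan
subalgebra. Case (b) does not occur, because the subalgebras listed
there preserve no nondegenerate quadratic form on the tautological
module.
\end{proof}

By Theorem \ref{Thm:length}, all rigid spaces in these corollaries have
infinitesimally rigid length spectrum.

\subsection{A space that is not rigid}
\begin{Ex}
Let $M=\SU(3)/\SU(2)$, a sphere $S^5\subset\C^3$ with a metric that is
not round. It falls under (b), and the failure of rigidity can be seen
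in degree $0$. An element of $\m\cap i\kk$ has the form
$$x=\begin{pmatrix}a\,\mathrm{Id}_2&b\\ b^*&-2a\end{pmatrix},
\qquad a\in\R,\ b\in\C^2.$$
If $b\neq0$, then $x$ preserves the plane spanned by $b$ and the base
point $e_3$, and has determinant $-2a^2-|b|^2\neq0$ there. If $b=0$,
then $xe_3=-2ae_3$. So $e_3$ lies in the image of every nonzero $x$, and
the mean of $\exp(i\tau x)e_3$ is zero. Hence all linear functions on
$\C^3$ have zero energy on $M$.
\end{Ex}

\end{document}
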